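\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\title{A Short Construction of Random Hypergraphs\\ in Pseudofinite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim#1:} }
\newcommand{\notation}{\medskip\noindent{\bf Notation:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of \"O.\ Beyarslan
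\cite{Be1,Be2}, which settled a question of D.\ Macpherson:

\begin{quote}
For every pseudofinite field $F$ and every $n\geq 2$, there is a definable
random $n$-hypergraph with vertex set $F$.
\end{quote}

The {\em pseudofinite fields} are the infinite models of the theory of finite
fields. J.\ Ax \cite{Ax} described them algebraically in 1968, and showed in
particular that they are pseudo algebraically closed (PAC). In 1980 J.-L.\
Duret \cite{Du} used the PAC property to prescribe which of finitely many
translates of an element are $\ell$-th powers. In characteristic other than $2$
this gives a random graph, whose edges are the pairs with square sum. N.\ Hempel
\cite[Section 7]{He} later applied Duret's lemma in a finite extension, to
products of algebraically independent elements, and showed that a PAC field
which is not separably closed has the $n$-independence property for all $n$.
That argument concerns a specially chosen array of elements, whereas the theorem
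above concerns all $(n-1)$-element subsets of $F$.

Beyarslan's proof has two parts. The first is a criterion, proved with
elementary extensions of pseudofinite fields: a symmetric polynomial defines a
random hypergraph if its specializations have distinct splitting fields with a
nonabelian simple Galois group. The second part produces such polynomials. It
starts from alternating covers of the line, taken from Serre in characteristic
$0$ and from Abhyankar in odd characteristic and in characteristic $2$, and it
separates their pullbacks by computing ramification indices.

We show that Kummer theory is enough. Let $\ell\in\{2,3\}$ be different from
$\ch F$, let $L=F(\theta)$ have degree $6n$ over $F$, and let $\eta\in L$ not be
an $\ell$-th power. We call $\{y_1,\ldots,y_n\}$ an edge if
$$(y_1-\theta)^\ell\cdots(y_n-\theta)^\ell-\eta\quad
\hbox{is an $\ell$-th power in $L$.}$$
With $n-1$ of the vertices fixed, this expression is an irreducible polynomial
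in the last one, and no two such polynomials are conjugate over $F$, even up to
a scalar. So any finite list of adjacency requirements is met by a rational
point on one absolutely irreducible curve. The complete proof, which is the same
in all characteristics, is in Sections \ref{S:pre} and \ref{S:main}.

Section \ref{S:roots} is not needed for that proof. It is there to recover the
two further things that \cite{Be1} provides: the criterion itself, and a
definition without parameters in characteristic $0$. We derive the criterion
directly from the PAC property. We then show that the parameter-free formula
$$\exists t\ \ t^3(t-1)^2=\prod_{i\neq j}(y_i-y_j)$$
defines a random $n$-hypergraph in every pseudofinite field, of any
characteristic.

Several of the ingredients are borrowed. Lemma \ref{powers} is Duret's argument
\cite[Lemme 6.2]{Du} combined with Weil's restriction of scalars. Over finite
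fields, character sums are estimated under a similar non-conjugacy hypothesis by
Martin and Yip \cite[Section 3]{MY}, and conjugates are a familiar source of
independent conditions from the norm graphs of \cite{KRS}. Lemma
\ref{specialize} is the classical field crossing argument (see \cite{FJ}), and
the use of commutators in Proposition \ref{criterion} is a standard device for
subgroups of direct products. The idea of using alternating groups, and of
telling splitting fields apart by their local behavior, is Beyarslan's.
Hypergraphs defined by power residues of the Vandermonde determinant occur in
\cite{PS}. We have not found either of the two displayed formulas in the
literature.

\section{Preliminaries}\label{S:pre}

We write $\Ft$ for the algebraic closure of a field $F$. The field $F$ is
{\em PAC} if all absolutely irreducible varieties over $F$ have $F$-points. In
algebraic terms: if $B$ is a finitely generated $F$-algebra and $B\otimes_F\Ft$
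is a domain, then there is an $F$-homomorphism $B\to F$. Apart from textbook
algebra, which includes Fact \ref{kummer}, the only result we quote is Fact
\ref{ax}.

\begin{fact}[\cite{Ax}]\label{ax}
A pseudofinite field $F$ is perfect and PAC, and
$\Gal(\Ft/F)\simeq\widehat{\mathbb Z}$. Thus $F$ has exactly one extension of
each finite degree, and this extension is cyclic.
\end{fact}

\begin{fact}[Ch.\ VI, \S\S 6, 8, 9 of \cite{La}]\label{kummer}
Let $K$ be a field and $\ell\neq\ch K$ a prime. If $\eta\in K$ is not an
$\ell$-th power, then $Z^\ell-\eta$ is irreducible and separable over $K$.
If $K$ contains the $\ell$-th roots of unity, then:
\begin{enumerate}
\item each cyclic extension of $K$ of degree $\ell$ is generated by an
$\ell$-th root of an element of $K$;
\item the $\ell$-th roots of $r$ elements that are independent in
$K^\times/(K^\times)^\ell$ generate an extension of degree $\ell^r$.
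\end{enumerate}
\end{fact}

\subsection{Random Hypergraphs}

Fix $n\geq2$, and write $F^{[k]}$ for the collection of $k$-element subsets of
$F$. For $R\subseteq F^{[n]}$, the pair $(F,R)$ is a {\em random
$n$-hypergraph} if, for every finite $A\subseteq F^{[n-1]}$ and every
$I\subseteq A$, some $c\in F\setminus\bigcup A$ satisfies
$$a\cup\{c\}\in R\iff a\in I\qquad\hbox{for all }a\in A.$$
We will always find infinitely many candidates for $c$, so the finite set
$\bigcup A$ can be avoided.

\subsection{Simultaneous Powers}

Automorphisms act on polynomials through their coefficients.

\begin{lemma}\label{powers}
Let $F$ be a PAC field, $L/F$ a finite Galois extension with group $\Gamma$, and
$\ell\neq\ch F$ a prime. Let $f_1,\ldots,f_m\in L[X]$ be nonconstant. Suppose
that the polynomials $\sigma f_i$, for $\sigma\in\Gamma$ and $1\leq i\leq m$,
are separable and pairwise coprime. Then there are infinitely many $c\in F$ such
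that $f_1(c),\ldots,f_m(c)$ are all $\ell$-th powers in $L$.
\end{lemma}

\proof Let $\omega_1,\ldots,\omega_d$ be a basis of $L$ over $F$. Introduce
variables $Y_{ik}$, and define $h_{ik}\in F[X,Y]$ by
$$\Big(\sum_k\omega_kY_{ik}\Big)^\ell-f_i(X)=\sum_k\omega_kh_{ik}.\leqno{(1)}$$
Put $B=F[X,Y]/(h_{ik})_{i,k}$. If $c$ is the image of $X$ under an
$F$-homomorphism $B\to F$, then each $f_i(c)$ is an $\ell$-th power in $L$.

Apply every $\sigma\in\Gamma$ to (1). The matrix $(\sigma\omega_k)_{\sigma,k}$
is invertible, so in the coordinates $Z_{i\sigma}=\sum_k\sigma(\omega_k)Y_{ik}$
we get
$$B\otimes_F\Ft\ \simeq\ \Ft[X,Z]\big/\big(Z_{i\sigma}^\ell-\sigma f_i(X)\big)_{i,\sigma}.$$
This ring is free of rank $\ell^{md}$ over $\Ft[X]$. Each $\sigma f_i$ has a
simple root that it shares with none of the others, so these $md$ polynomials
are independent modulo $\ell$-th powers in $\Ft(X)$. By Fact \ref{kummer}, their
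$\ell$-th roots generate a field of degree $\ell^{md}$ over $\Ft(X)$. Hence
$B\otimes_F\Ft$ embeds in that field and is a domain.

It remains a domain when we invert any nonzero $q\in F[X]$. Since $F$ is PAC,
there is an $F$-homomorphism $B[1/q]\to F$. This gives a suitable $c$ with
$q(c)\neq0$, and $q$ was arbitrary. \qed

\section{Main Theorem}\label{S:main}

\begin{theorem}\label{main}
Let $F$ be a PAC field and $\ell\neq\ch F$ a prime. Let $L=F(\theta)$ be a
Galois extension of $F$ of degree at least $\ell n$, and suppose that
$\eta\in L$ is not an $\ell$-th power in $L$. Let $R$ consist of those
$e\in F^{[n]}$ for which
$$\prod_{\alpha\in e}(\alpha-\theta)^\ell-\eta$$
is an $\ell$-th power in $L$. Then $(F,R)$ is a random $n$-hypergraph.
\end{theorem}

\proof For $a\in F^{[n-1]}$ put
$$p_a(T)=\prod_{\alpha\in a}(\alpha-T)\in F[T],\qquad
f_a(X)=p_a(\theta)^\ell(X-\theta)^\ell-\eta\in L[X].$$
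For $c\in F\setminus a$, the set $a\cup\{c\}$ is in $R$ exactly when $f_a(c)$ is
an $\ell$-th power in $L$. Note that $p_a(\theta)\neq0$, and that $f_a(c)\neq0$
by the choice of $\eta$.

\claim{} The polynomials $\sigma f_a$, for $\sigma\in\Gal(L/F)$ and
$a\in F^{[n-1]}$, are separable and pairwise coprime.

\medskip
Indeed, $f_a$ arises from $Z^\ell-\eta$ by an invertible affine substitution. So
$f_a$, and with it $\sigma f_a$, is irreducible and separable over $L$. It is
therefore enough to recover $\sigma$ and $a$ from the monic scalar multiple of
$\sigma f_a$, which is
$$(X-\sigma\theta)^\ell-\sigma\big(\eta/p_a(\theta)^\ell\big).$$
The coefficient of $X^{\ell-1}$ is $-\ell\,\sigma\theta$, and this determines
$\sigma$. The constant term then determines $p_a(\theta)^\ell$. As
$\deg p_a^\ell<[L:F]$, this value determines the polynomial $p_a^\ell$, whose
set of roots is $a$. The claim follows.

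Now let $I\subseteq A\subseteq F^{[n-1]}$ with $A$ finite. Apply Lemma
\ref{powers} to the polynomials $f_a$ for $a\in I$ together with the polynomials
$\eta f_a$ for $a\in A\setminus I$. We obtain $c\in F\setminus\bigcup A$ at
which all of them take $\ell$-th power values. If $a\in I$, then
$a\cup\{c\}\in R$. If $a\in A\setminus I$, then $\eta f_a(c)$ is a nonzero
$\ell$-th power while $\eta$ is not an $\ell$-th power. So $f_a(c)$ is not one
either, and $a\cup\{c\}\notin R$. \qed

\begin{corollary}[Beyarslan]\label{psf}
For every pseudofinite field $F$ and every $n\geq2$, there is a definable
$R\subseteq F^{[n]}$ such that $(F,R)$ is a random $n$-hypergraph.
\end{corollary}

\proof Choose $\ell\in\{2,3\}$ different from $\ch F$, and let $L=F(\theta)$ be
the extension of degree $6n$. It contains the quadratic extension of $F$, and
hence the $\ell$-th roots of unity. It also has a cyclic extension of degree
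$\ell$, so by Fact \ref{kummer} some $\eta\in L$ is not an $\ell$-th power. Thus
Theorem \ref{main} applies. Written in coordinates with respect to
$1,\theta,\ldots,\theta^{6n-1}$, the condition defining $R$ is an existential
formula over $F$. \qed

The same argument covers the $e$-free PAC fields, $e\geq1$, treated in
\cite{Be2}. Such a field $F$ has a Galois extension with group
$\widehat{\mathbb Z}$, so every finite extension of $F$ has a cyclic extension
of degree $\ell$. Any Galois extension $L/F$ of finite degree at least $\ell n$
that contains the $\ell$-th roots of unity will then serve.

\section{Construction without Parameters}\label{S:roots}

In this section $F$ is pseudofinite, $x$ is transcendental over $F$, and
$\Omega$ is an algebraic closure of $F(x)$. Put $G=\Aut(\Omega/F(x))$, and fix a
topological generator $\sigma$ of $\Gal(\Ft/F)$.

\subsection{The Root Criterion}

\begin{lemma}\label{specialize}
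Let $\tau\in G$ extend $\sigma$, and let $g_1,\ldots,g_m\in F[T,X]$ be nonzero.
There are infinitely many $c\in F$ such that, for each $i$, the polynomial
$g_i(T,c)$ has a root in $F$ if and only if $\tau$ fixes a root of $g_i(T,x)$.
\end{lemma}

\proof Let $M$ be the fixed field of $\tau$. Since $M\cap\Ft=F$ and $\Ft/F$ is
Galois, $M\otimes_F\Ft$ is a field. Factor $g_i(T,x)=u_i(x)\prod_j(T-t_{ij})$
over $\Omega$, and choose $d\geq1$ such that $\tau^d$ fixes every $t_{ij}$. Let
$L/F$ be the extension of degree $d$, with basis
$\omega_1=1,\omega_2,\ldots,\omega_d$. The fixed field of $\tau^d$ has degree at
most $d$ over $M$ and contains $ML=\bigoplus_kM\omega_k$, so it equals $ML$.
Thus $t_{ij}=\sum_kt_{ijk}\omega_k$ with $t_{ijk}\in M$, and $\tau$ fixes
$t_{ij}$ exactly when $t_{ijk}=0$ for all $k\geq2$.

Take any nonzero $q\in F[X]$. Let $B\subseteq M$ be the $F$-algebra generated by
$x$, the $t_{ijk}$, and the inverses of $q(x)$, of the $u_i(x)$ and of the
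nonzero $t_{ijk}$. Since $F$ is PAC, there is an $F$-homomorphism
$\varphi:B\to F$. Extend it to an $L$-homomorphism $B\otimes_FL\to L$, and put
$c=\varphi(x)$. Then $q(c)\neq0$, and
$g_i(T,c)=u_i(c)\prod_j(T-\varphi(t_{ij}))$ with $u_i(c)\neq0$. Since $\varphi$
kills no nonzero $t_{ijk}$, we have $\varphi(t_{ij})\in F$ exactly when $\tau$
fixes $t_{ij}$. \qed

\notation Let $g\in F[T,Y_1,\ldots,Y_n]$ be symmetric in the $Y_i$, and let
$R_g$ be the set of $e\in F^{[n]}$ for which $g(T,e)$ has a root in $F$. For
$a\in F^{[n-1]}$ put $g_a=g(T,a,x)$. We assume that $g_a\neq0$ and that its
splitting field $L_a$ is Galois over $F(x)$, with group $G_a$. Let
$\pi_a:G\to G_a$ be the restriction map and $N_a$ its kernel. A group is
{\em perfect} if it equals its commutator subgroup.

\begin{proposition}\label{criterion}
Suppose that each $G_a$ has a perfect subgroup $H_a$ such that:
\begin{enumerate}
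\item[(i)] $H_a\subseteq\pi_a(N_b)$ for all $b\neq a$;
\item[(ii)] each coset $\gamma H_a$ in $G_a$ contains an element that fixes some
root of $g_a$ and an element that fixes none.
\end{enumerate}
Then $(F,R_g)$ is a random $n$-hypergraph.
\end{proposition}

\proof Let $I\subseteq A\subseteq F^{[n-1]}$ with $A$ finite, and let $a\in A$.
If $N$ and $N'$ are normal subgroups of $G$ whose images under $\pi_a$ contain
$H_a$, then the same is true of $N\cap N'$, because $N\cap N'\supseteq[N,N']$
and $H_a$ is perfect. Hence, by (i),
$$\pi_a(K_a)\supseteq H_a,\qquad\hbox{where }\
K_a=[G,G]\cap\bigcap_{b\in A\setminus\{a\}}N_b.$$
The group $K_a$ acts trivially on $L_b$ for $b\in A\setminus\{a\}$. It also acts
trivially on $\Ft$, since $\Gal(\Ft/F)$ is abelian.

Take any $\tau\in G$ extending $\sigma$. By (ii), after multiplying $\tau$ on
the right by a suitable element of each $K_a$, we may assume that $\tau$ fixes a
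root of $g_a$ for $a\in I$ and fixes no root of $g_a$ for $a\in A\setminus I$.
It still extends $\sigma$, so Lemma \ref{specialize} provides the required $c$.
\qed

\begin{corollary}[Beyarslan's criterion]\label{simple}
Suppose that every $G_a$ is a nonabelian simple group and that $L_a\neq L_b$ for
$a\neq b$. Suppose also that some element of $G_a$ fixes no root of $g_a$; this
is automatic if $g_a$ is irreducible over $F(x)$. Then $(F,R_g)$ is a random
$n$-hypergraph.
\end{corollary}

\proof Take $H_a=G_a$. For $b\neq a$, the subgroup $\pi_a(N_b)$ is normal in
$G_a$. If it were trivial, then $L_a\subseteq L_b$, and the simplicity of $G_b$
would force $L_a=L_b$. So (i) holds. For (ii), use the identity and the given
element. Finally, if $g_a$ is irreducible then $G_a$ is transitive on its roots,
so its elements fix one root on average. The identity fixes more than one, so
some element fixes none. \qed

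This is the theorem of \cite[Section 3]{Be1}. The regularity of $L_a$ over $F$,
which is assumed there, is not needed. On the other hand, the hypothesis on the
roots is used tacitly there and cannot be omitted: replacing $g$ by $Tg$ changes
none of the $L_a$ and makes every $n$-element set an edge.

\subsection{A Quintic for All Characteristics}

\begin{theorem}\label{quintic}
Let $h(T)=T^3(T-1)^2$ and $g=h(T)-\prod_{i\neq j}(Y_i-Y_j)$. Then $(F,R_g)$ is a
random $n$-hypergraph for every pseudofinite field $F$.
\end{theorem}

\proof For $a\in F^{[n-1]}$ we have
$$g_a=h(T)-D_a(x),\qquad D_a(x)=\lambda_a\prod_{\alpha\in a}(x-\alpha)^2,\qquad
\lambda_a\in F^\times.$$
The derivative $h'=T^2(T-1)(5T-3)$ is nonzero in every characteristic, and the
roots of $g_a$ are transcendental over $F$. So $g_a$ is separable, and
$G_a\leq\Sym(5)$. For $\alpha\in F$, let $E_\alpha=\Ft((x-\alpha))$.

\claim{ 1} If $\alpha\in a$, then over $E_\alpha$ the polynomial $g_a$ is the
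product of an irreducible cubic and a quadratic, which reduce modulo $x-\alpha$
to $T^3$ and $(T-1)^2$. If $\alpha\notin a$, then $g_a$ is a product of factors
of degree at most $2$ over $E_\alpha$.

\medskip
If $\alpha\in a$, Hensel's lemma gives the factorization. The roots of the cubic
have valuation $2/3$, so it is irreducible. If $\alpha\notin a$, the reduction
$h(T)-D_a(\alpha)$ does not vanish at $0$ or $1$, and these are the only
possible multiple roots of $h'$. So the roots of the reduction have multiplicity
at most $2$, and Hensel's lemma applies again.

\claim{ 2} $g_a$ is irreducible over $F(x)$.

\medskip
Let $Q\in F[x][T]$ be a monic factor of $g_a$ of positive degree. Since
$h(t)=D_a(x)$ for each root $t$ of $g_a$, every such root has a pole at each
place above $x=\infty$. So $Q(0)\in F[x]$ is nonconstant. It divides $D_a$, and
therefore vanishes at some $\alpha\in a$. Then $Q$ cannot divide the quadratic
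of Claim 1, so it is divisible by the cubic. Thus every nonconstant factor of
the quintic $g_a$ has degree at least $3$, which proves the claim.

\medskip
We now check the hypotheses of Proposition \ref{criterion} with $H_a=\Alt(5)$.
Given $b\neq a$, pick $\alpha\in a\setminus b$. By Claim 1, the Galois group of
$g_ag_b$ over $E_\alpha$ has an orbit of size $3$ on the roots of $g_a$, and all
its other orbits on the roots have size at most $2$. So it has an element of
order $3$, and this element is a $3$-cycle on the roots of $g_a$ and fixes the
roots of $g_b$. Hence $\pi_a(N_b)$ contains a $3$-cycle.

By Claim 2, $G_a$ is transitive of prime degree, so its nontrivial normal
subgroup $\pi_a(N_b)$ is transitive too, and contains a $5$-cycle. A $3$-cycle
and a $5$-cycle generate a subgroup of index at most $4$ in the simple group
$\Alt(5)$, that is, all of it. This proves (i). For (ii), the even permutations
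include the identity and $(1\,2\,3\,4\,5)$, and the odd ones include $(1\,2)$
and $(1\,2)(3\,4\,5)$. \qed

\end{document}
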